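\documentclass[reqno,letterpaper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\eps}{\epsilon}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\bigpar[1]{\bigl(#1\bigr)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the concentration of the chromatic number of random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surya and Warnke sharpened classical results of Shamir, Spencer and Alon by showing that, for $n^{-1/2+\delta}\ll p\le 1-\delta$, the chromatic number of the random graph~$\Gnp$ typically lies in an interval of length~$\omega\sqrt{n}p/\log n$.
We give a short self-contained proof, which also yields their bounds for all other~$p\in(0,1)$ from one inequality.
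We further simplify the proof of their concentration `jump' near~$p=1-1/n$.
\end{abstract}

\section{Introduction}
How many extra colors does it take to turn an unlikely coloring of the binomial random graph~$\Gnp$ into a likely one?
If~$\lambda$ colors suffice with some small probability, then one expects that~$\lambda+k$ colors suffice with high probability (that is, with probability tending to one as~$n\to\infty$) for some~$k$ much smaller than~$\lambda$.
Bounding~$k$ is the concentration problem for the chromatic number~$\chi(\Gnp)$.

In 1987 Shamir and Spencer~\cite{SS} used martingales to confine~$\chi(\Gnp)$ to an interval of length~$\omega\sqrt{n}$, for any~$\omega=\omega(n)\to\infty$, and to a shorter one when~$p$ is small.
For constant~$p$, Alon saved a factor of~$\log n$, see~\cite[Exercise~7.9.3]{AS} and Scott~\cite{Scott}.
By work of Heckel and Riordan~\cite{HR}, the exponent~$1/2$ cannot be lowered for~$p=1/2$.
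For~$p\le n^{-1/2-\delta}$, in contrast, two values suffice, as Alon and Krivelevich~\cite{AK} showed by extending a result of {\L}uczak~\cite{L}.
Surya and Warnke~\cite{SW} obtained Alon's logarithmic saving in almost the whole range in between.

In this paper we give a simpler proof of their result, which reads as follows.
Here the interval~$[a,b]$ has length~$b-a$, and~$f\ll g$ means~$f=o(g)$.

\begin{theorem}[Concentration bound~\cite{SW}]\label{thm:main}
Fix~$\delta\in(0,1)$, and let~$\omega=\omega(n)\to\infty$.
For every~$p=p(n)$ with~$n^{-1/2+\delta}\ll p\le 1-\delta$, some interval of length~$\floor{\omega\sqrt{n}p/\log n}$ contains~$\chi(\Gnp)$ with high probability.
\end{theorem}

The earlier proofs set aside about~$\sqrt{n}$ exceptional vertices, and then work to show that \emph{every} set of that size can be colored cheaply.
We instead choose the exceptional vertices \emph{online}, while the graph is being revealed, so that they can be colored greedily on arrival.
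The only tools needed are Markov's inequality, the AM--GM inequality, and a union bound over the~$n$ vertices.
The argument does not depend on the size of~$p$, and so it also gives the more general bounds of~\cite{SW}; see Section~\ref{sec:main}.

Surya and Warnke also discovered that the concentration of~$\chi(\Gnp)$ changes abruptly when the complement of~$\Gnp$ has average degree around~$\log n$.
This result is independent of Theorem~\ref{thm:main}, and we give a short proof of it in Section~\ref{sec:dense}.

\begin{theorem}[Concentration `jump'~\cite{SW}]\label{thm:jump}
Fix~$\eps>0$, let~$p=p(n)$, and write~$\varphi:=n(1-p)$.
\begin{enumerate}
\item[\textup{(i)}] For~$n^{-o(1)}\le\varphi\ll\log n$, every interval of length~$\floor{n^{1/2-\eps}}$ contains~$\chi(\Gnp)$ with probability~$o(1)$.
\item[\textup{(ii)}] For~$\log n\ll\varphi\le n^{o(1)}$, some interval of length~$\floor{n^{\eps}}$ contains~$\chi(\Gnp)$ with high probability.
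\end{enumerate}
\end{theorem}

\section{Concentration bounds for~$\chi(\Gnp)$ via online coloring}\label{sec:main}
Throughout we write~$q:=1-p$, and~$\log$ is the natural logarithm.
The next two results are Theorems~3 and~4 of~\cite{SW}, which extend Theorem~\ref{thm:main} to smaller and to larger edge-probabilities.
We state them with the explicit constants that our proof provides.

\begin{theorem}\label{thm:small}
Fix~$\gamma\in(0,1)$, let~$\omega=\omega(n)\to\infty$, and put~$z:=\omega\sqrt{n}$ and~$C:=8/(1-\gamma)$.
For every~$p=p(n)$ with~$0<p\le\gamma$, some interval of length at most~$L$ contains~$\chi(\Gnp)$ with high probability, where
\begin{equation*}
L:=\frac{Czp}{\log(zp/\log n)}\quad\text{if $zp\gg\log n$,}
\qquad\text{and}\qquad
L:=\frac{C\log n}{\log\bigpar{(\log n)/(zp)}}\quad\text{if $zp\ll\log n$.}
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm:large}
Fix~$\gamma\in(0,1)$, and let~$\omega=\omega(n)\to\infty$.
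For every~$p=p(n)$ with~$\gamma\le p<1$, some interval of length~$\floor{3\omega\sqrt{n}/\log_{1/q}(n)}$ contains~$\chi(\Gnp)$ with high probability.
\end{theorem}

The proofs in~\cite{L,AK,Scott,SW} follow a plan that goes back to~\cite{SS}, and we keep its first step.
Choose the least~$\lambda$ for which~$\Pr(\chi(\Gnp)\le\lambda)$ is not too small.
By the bounded differences inequality, with high probability there is a set~$Z$ of at most~$z=\omega\sqrt{n}$ vertices whose removal leaves a $\lambda$-colorable graph.
It then remains to color~$Z$ with few new colors.

The difficulty is that~$Z$ depends on the entire graph, so nothing is known about the distribution of the edges inside it.
Surya and Warnke therefore bound the chromatic number of all induced subgraphs on at most~$z$ vertices at once.
To this end they control edge densities by Chernoff bounds and union bounds over vertex-subsets, extract independent sets in dyadic stages, and color the leftover vertices by a degeneracy argument.
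The ranges~$zp\ll\log n$, $zp\gg\log n$ and~$p\ge\gamma$ each get their own coloring procedure.

All of this can be avoided if membership of vertex~$i$ in~$Z$ depends only on the edges among~$1,\dots,i$.
The edges from a new vertex to the earlier vertices of~$Z$ are then independent of everything that has been decided so far, and a single computation shows that greedy coloring succeeds.
The outcome is the following non-asymptotic inequality, from which Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:large} follow by substituting values for~$k$ and~$z$.

\begin{theorem}\label{thm:master}
For all integers~$n,k\ge1$ and all reals~$p\in(0,1)$ and~$z>0$, there is an integer~$\lambda$ with
\begin{equation}\label{eq:master}
\Pr\bigpar{\lambda\le\chi(\Gnp)\le\lambda+k}\;\ge\;1-2e^{-z^2/(4n)}-n\bigpar{1-q^{z/k}}^k .
\end{equation}
\end{theorem}

Both ingredients of our proof have precedents.
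That a likely outcome can be steered into an unlikely event by few online changes underlies Marton's coupling proof of the blowing-up lemma~\cite{M} and the work of Lichtenstein, Linial and Saks~\cite{LLS}; see Gillott~\cite{G} for a recent use in extremal set theory.
Closest to us are Etesami, Mahloujifar and Mahmoody~\cite{EMM}: Lemma~\ref{lem:delete} below is a vertex-deletion version of their online concentration theorem, and it uses their rule of intervening whenever this gains a fixed factor in conditional probability.
The moment estimate in its proof resembles the inductive step in Talagrand~\cite[Section~2.1]{T}.
Lemma~\ref{lem:greedy} adapts the classical analysis of greedy coloring that began with Grimmett and McDiarmid~\cite{GM}.
Our contribution is to combine the two, which to our knowledge has not been done before.
Both lemmas are proved from scratch.

\subsection{Proof of Theorem~\ref{thm:master}}
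Let~$G:=\Gnp$ have vertex set~$[n]=\{1,\dots,n\}$, and let~$G_i$ be its subgraph induced by~$[i]$, so that~$G_0$ has no vertices and~$G_n=G$.
We call a set~$Z=Z(G)\subseteq[n]$ \emph{online} if, for each~$i$, the graph~$G_i$ determines whether~$i\in Z$.
Our first lemma says that the exceptional set can be chosen online, and the second says that small online sets are cheap to color.

\begin{lemma}[Exceptional set: online choice]\label{lem:delete}
Let~$z>0$, and let~$\lambda$ satisfy~$a:=\Pr(\chi(G)\le\lambda)>0$.
Then there is an online set~$Z$ such that~$\chi(G-Z)\le\lambda$ always holds, and
\[ \Pr(|Z|>z)\;\le\;e^{-z^2/(2n)}/a . \]
\end{lemma}

\begin{lemma}[Exceptional set: greedy coloring]\label{lem:greedy}
For every online set~$Z$, real~$z>0$ and integer~$k\ge1$,
\[ \Pr\bigpar{|Z|\le z\text{ and }\chi(G[Z])>k}\;\le\;n\bigpar{1-q^{z/k}}^k . \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
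Put~$\eta:=e^{-z^2/(4n)}$, and let~$\lambda$ be the least integer with~$\Pr(\chi(G)\le\lambda)\ge\eta$.
Then~$\Pr(\chi(G)<\lambda)<\eta$.
Lemma~\ref{lem:delete} gives an online set~$Z$ with~$\chi(G)\le\lambda+\chi(G[Z])$ and~$\Pr(|Z|>z)\le\eta^2/\eta=\eta$.
Applying Lemma~\ref{lem:greedy} to this set yields~\eqref{eq:master}.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:delete}}
The strategy is to delete an arriving vertex exactly when this raises the conditional probability of ending up $\lambda$-colorable by a factor of more than~$e^s$, for a suitable~$s>0$.

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Put~$s:=z/n$.
For each fixed set~$S\subseteq[n]$ define
\[ \Phi_i(S):=e^{-s|S|}\,\Pr\bigpar{\chi(G-S)\le\lambda\mid G_i}. \]
Starting from~$Z_0:=\varnothing$, let~$Z_i$ be whichever of~$Z_{i-1}$ and~$Z_{i-1}\cup\{i\}$ has the larger value of~$\Phi_i$, taking~$Z_{i-1}$ in case of a tie.
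Then~$Z:=Z_n$ is online.
Write~$M_i:=\Phi_i(Z_i)$, so that~$M_0=a$.

Condition on~$G_{i-1}$.
This fixes~$M_{i-1}$ and~$S:=Z_{i-1}$.
It also fixes~$m:=\Phi_i(S\cup\{i\})$, because the graph~$G-(S\cup\{i\})$ does not involve the edges at~$i$.
Deleting a vertex cannot increase the chromatic number, so~$\Phi_i(S)\le e^sm$.
Since~$M_i=\max\{\Phi_i(S),m\}$, we obtain
\begin{equation}\label{eq:step}
m\le M_i\le e^sm
\qquad\text{and}\qquad
\E(M_i\mid G_{i-1})\ge\E\bigpar{\Phi_i(S)\mid G_{i-1}}=M_{i-1}.
\end{equation}
In particular~$M_{i-1}>0$ forces~$m>0$, so by induction every~$M_i$ is positive.
Now, if~$X$ takes values in~$[m,e^sm]$ and~$X'$ is an independent copy of~$X$, then
\[ \E X\cdot\E\frac1X=\frac12\E\Bigl(\frac{X}{X'}+\frac{X'}{X}\Bigr)\le\frac{e^s+e^{-s}}{2}\le e^{s^2/2}. \]
With~\eqref{eq:step} this gives~$\E(1/M_i\mid G_{i-1})\le e^{s^2/2}/M_{i-1}$, and hence~$\E(1/M_n)\le e^{ns^2/2}/a$.

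Finally, $M_n$ equals~$e^{-s|Z|}$ if~$\chi(G-Z)\le\lambda$, and zero otherwise.
As~$M_n>0$, the first alternative always holds.
Markov's inequality now gives
\[ \Pr(|Z|>z)\le e^{-sz}\E(1/M_n)\le e^{-sz+ns^2/2}/a=e^{-z^2/(2n)}/a.\qedhere \]
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:greedy}}
Greedy coloring needs more than~$k$ colors only if some vertex has a neighbor in each of the first~$k$ color classes.
We bound the probability of this for \emph{every} vertex~$i$, whether or not it joins~$Z$.
Thus we never condition on the event~$i\in Z$, which does depend on the edges at~$i$.

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Go through~$Z$ in increasing order, giving each vertex the least color in~$\{1,2,\dots\}$ that is not used on an earlier neighbor in~$Z$.
For~$i\in[n]$, let~$C_1,\dots,C_k$ be the sets of vertices in~$Z\cap[i-1]$ with colors~$1,\dots,k$.
Call~$i$ \emph{blocked} if~$\sum_j|C_j|\le z$ and~$i$ has a neighbor in every~$C_j$.
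If~$|Z|\le z$ and~$\chi(G[Z])>k$, then some vertex receives a color larger than~$k$, and this vertex is blocked.

Since~$Z$ is online, the disjoint sets~$C_1,\dots,C_k$ are determined by~$G_{i-1}$, whereas the edges between~$i$ and~$[i-1]$ are independent of~$G_{i-1}$.
So whenever~$\sum_j|C_j|\le z$, two applications of the AM--GM inequality give
\[ \Pr(i\text{ is blocked}\mid G_{i-1})=\prod_{j=1}^k\bigpar{1-q^{|C_j|}}
\le\Bigl(1-\frac1k\sum_{j=1}^kq^{|C_j|}\Bigr)^k\le\bigpar{1-q^{z/k}}^k. \]
Otherwise this probability is zero.
Summing over~$i\in[n]$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:large}}
When~$z\gg\sqrt{n}$, Theorem~\ref{thm:master} gives concentration in an interval of length~$k$ as soon as
\begin{equation}\label{eq:cond}
\bigpar{1-q^{z/k}}^k\le n^{-2},
\qquad\text{for which it suffices that}\qquad
kq^{z/k}\ge2\log n.
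\end{equation}
It remains to check~\eqref{eq:cond} for large~$n$, which we do using~$p\le\log(1/q)\le p/q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take~$k:=\floor{\omega\sqrt{n}p/\log n}$ and~$z:=\sqrt{\omega n}$.
Then~$k\ge n^{\delta-o(1)}$ and~$zp/k=o(\log n)$.
Hence~$q^{z/k}\ge e^{-zp/(\delta k)}=n^{-o(1)}$, so that~$kq^{z/k}\ge n^{\delta-o(1)}\ge2\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put~$x:=zp/\log n$ and~$k:=\floor{L}$.
If~$L\ge1$, then~$k\ge L/2$, and from~$\log(1/q)\le Cp/8$ we get
\[ q^{z/k}\ge e^{-t}\qquad\text{for}\qquad t:=Czp/(4L). \]

Suppose that~$x\to\infty$.
Then~$L=Cx\log n/\log x\ge1$ and~$t=(\log x)/4$, so
\[ kq^{z/k}\ge\frac{Cx^{3/4}}{2\log x}\cdot\log n\ge2\log n. \]

Suppose that~$x\to0$, so that~$L=C\log n/\log(1/x)$.
If~$L\ge1$, then~$1-q^{z/k}\le t=x\log(1/x)/4\le\sqrt{x}$, and so
\[ \bigpar{1-q^{z/k}}^k\le x^{L/4}=n^{-C/4}\le n^{-2}. \]
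If~$L<1$, then~$p\le x<n^{-8}$.
In that case~$\Gnp$ has no edges, and thus chromatic number one, with probability at least~$1-n^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take~$z:=\omega\sqrt{n}$ and~$k:=\floor{3z\log(1/q)/\log n}$.
Since~$\log(1/q)\ge\gamma$, we have~$k\ge n^{1/2-o(1)}$, and therefore~$q^{z/k}=n^{-1/3-o(1)}$.
Hence~$kq^{z/k}\ge n^{1/6-o(1)}\ge2\log n$.
\end{proof}

\section{The concentration jump: the very dense case}\label{sec:dense}
We finish with Theorem~\ref{thm:jump}.
Here it is best to think of the color classes of~$\Gnp$ as cliques in its sparse complement, which is distributed as~$G_{n,q}$.
For much more precise results when~$q\gg(\log n)/n$, including central limit theorems, see Yan~\cite{Y1,Y2}.

\subsection{Non-concentration: proof of Theorem~\ref{thm:jump}(i)}
As in~\cite{AK,SW}, the fluctuations come from isolated edges of the complement.
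In~\cite{SW} these are handled by comparing the chromatic number with a matching number, and then estimating ratios of conditional point probabilities.
We instead generate the complement in two rounds, which makes the relevant distribution exactly binomial.
The following standard second moment estimate is verified in Appendix~\ref{app}.

\begin{lemma}[Isolated edges]\label{lem:isolated}
If~$n^{-o(1)}\le nr\ll\log n$, then with high probability~$G_{n,r}$ has at least~$n^{1-o(1)}$ isolated edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:jump}\textup{(i)}]
Generate the complement of~$\Gnp$ by sampling~$H:=G_{n,2q}$ and then tossing a fair coin for each edge of~$H$ to decide whether it is kept.
Condition on~$H$, and on the coins of all edges other than the~$N$ isolated edges of~$H$.
Each color class of~$\Gnp$ lies within one component of~$H$.
So the two ends of an isolated edge share no color with any other vertex, and they need one color if the edge is kept and two if it is not.
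Thus~$\chi(\Gnp)$ is a constant minus a~$\mathrm{Bin}(N,1/2)$ variable, and takes each value with conditional probability~$O(N^{-1/2})$.
By Lemma~\ref{lem:isolated}, any interval of length~$\floor{n^{1/2-\eps}}$ therefore contains~$\chi(\Gnp)$ with probability at most~$o(1)+(n^{1/2-\eps}+1)\,n^{-1/2+o(1)}=o(1)$.
\end{proof}

\subsection{Concentration: proof of Theorem~\ref{thm:jump}(ii)}
For completeness we include this part, which follows the argument of~\cite{SW}.
It uses the theorem of Erd\H{o}s and R\'enyi~\cite{ER} that~$G_{m,q}$ has a perfect matching with high probability when~$m$ is even and~$mq-\log m\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:jump}\textup{(ii)}]
Applying this theorem to the first~$m=2\floor{n/2}$ vertices of the complement shows that~$\chi(\Gnp)\le(n+1)/2$ with high probability.
Let~$T$ count the independent triples in~$\Gnp$.
Every color class of size~$j$ satisfies~$j\le2+\binom{j}{3}$, and so~$\chi(\Gnp)\ge(n-T)/2$.
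Since~$\E T\le\varphi^3\le n^{o(1)}$, Markov's inequality gives~$T\le n^{\eps/2}$ with high probability.
The two bounds on~$\chi(\Gnp)$ then differ by at most~$\floor{n^\eps}$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{AK} N.~Alon and M.~Krivelevich. The concentration of the chromatic number of random graphs. \emph{Combinatorica} \textbf{17} (1997), 303--313.
\bibitem{AS} N.~Alon and J.~Spencer. \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.
\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On the existence of a factor of degree one of a connected random graph. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966), 359--368.
\bibitem{EMM} O.~Etesami, S.~Mahloujifar and M.~Mahmoody. Computational concentration of measure: optimal bounds, reductions, and more. In \emph{Proc. SODA 2020}. arXiv:1907.05401.
\bibitem{G} B.~Gillott. A generalisation of the concentration-of-measure phenomenon with applications to intersection problems. Preprint (2026). arXiv:2606.30351.
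\bibitem{GM} G.~Grimmett and C.~McDiarmid. On colouring random graphs. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{77} (1975), 313--324.
\bibitem{HR} A.~Heckel and O.~Riordan. How does the chromatic number of a random graph vary? \emph{J. Lond. Math. Soc.} \textbf{108} (2023), 1769--1815.
\bibitem{LLS} D.~Lichtenstein, N.~Linial and M.~Saks. Some extremal problems arising from discrete control processes. \emph{Combinatorica} \textbf{9} (1989), 269--287.
\bibitem{L} T.~{\L}uczak. A note on the sharp concentration of the chromatic number of random graphs. \emph{Combinatorica} \textbf{11} (1991), 295--297.
\bibitem{M} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} \textbf{32} (1986), 445--446.
\bibitem{Scott} A.~Scott. On the concentration of the chromatic number of random graphs. Note (2008). arXiv:0806.0178.
\bibitem{SS} E.~Shamir and J.~Spencer. Sharp concentration of the chromatic number on random graphs~$G_{n,p}$. \emph{Combinatorica} \textbf{7} (1987), 121--129.
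\bibitem{SW} E.~Surya and L.~Warnke. On the concentration of the chromatic number of random graphs. \emph{Electron. J. Combin.} \textbf{31} (2024), Paper~1.44. arXiv:2201.00906.
\bibitem{T} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{81} (1995), 73--205.
\bibitem{Y1} Z.~Yan. The chromatic number of very dense random graphs. Preprint (2024). arXiv:2405.13914.
\bibitem{Y2} Z.~Yan. Exponential tails for factors and the chromatic number of random graphs. Preprint (2026). arXiv:2609.12700.
\end{thebibliography}
}

\appendix
\section{Appendix: proof of Lemma~\ref{lem:isolated}}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:isolated}]
The number~$N$ of isolated edges in~$G_{n,r}$ has mean
\[ \mu:=\binom n2r(1-r)^{2n-4}=\Theta(n^2r)\,e^{-O(nr)}\ge n^{1-o(1)}. \]
Distinct isolated edges are vertex-disjoint, so
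\[ \E\bigpar{N(N-1)}=\binom n2\binom{n-2}{2}r^2(1-r)^{4n-12}\le(1-r)^{-4}\mu^2=(1+o(1))\mu^2. \]
Thus~$N$ has variance~$o(\mu^2)$, and Chebyshev's inequality gives~$N\ge\mu/2$ with high probability.
\end{proof}

\end{document}
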